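\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\def\LL{\mathcal{L}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainagain}{Theorem~\ref{main}}

\title{On counting maximal solution-free sets without containers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B75, 05C69}

\begin{document}

\begin{abstract}
Fix positive integers $p\geq q\geq r$. Using Green's container and removal lemmas, Hancock and Treglown bounded the number of maximal subsets of $[n]$ with no solution to $px+qy=rz$. We give a short self-contained proof in which both lemmas are replaced by one application of the pigeonhole principle. The error term in the exponent drops from $o(n)$ to $O(\sqrt n\log n)$, and the main term improves when $q$ does not divide $p$. We also recover their extension of this bound to more variables, and their theorem on the size of the largest solution-free set.
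\end{abstract}

\maketitle

\section{Introduction}
This paper concerns subsets of $[n]:=\{1,\dots,n\}$ that avoid a linear equation. Unless stated otherwise, the equation is
$$\LL:\quad px+qy=rz,\qquad p\geq q\geq r\geq 1,\qquad \gcd(p,q,r)=1,$$
with fixed integer coefficients, and we write
$$t:=\gcd(p,q),\qquad a:=p/t,\qquad b:=q/t.$$
A set is \emph{$\LL$-free} if no three of its elements, distinct or not, satisfy $\LL$. Since $\gcd(t,r)=1$, in every solution $z$ is a multiple of $t$. For real $u$ we write $[u]$ for the set of positive integers not exceeding $u$. In asymptotic statements $n$ is large and the implied constants may depend on $\LL$.

\subsection{Largest solution-free sets}
Let $\mu_\LL(n)$ be the maximum size of an $\LL$-free subset of $[n]$. The systematic study of such quantities goes back to Ruzsa~\cite{Ruzsa}. Extending results in~\cite{Heg1,HT1}, Hancock and Treglown~\cite[Theorem~2]{HT2} found $\mu_\LL(n)$ for many equations of our form. One of our lemmas gives their theorem as a by-product, in the following form.

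\begin{thm}\label{size}
Put $\ell:=\lfloor n/t\rfloor$.
\begin{enumerate}[(i)]
\item If $b=1$ then $\mu_\LL(n)=n-\min\{\ell,\lfloor r\ell/(a+1)\rfloor\}$.
\item If $b\geq 2$ and $r>2ab$ then $\mu_\LL(n)=n-\ell$.
\end{enumerate}
\end{thm}

Part (i) combines the first two parts of their theorem. Part (ii) contains the third, whose hypothesis implies $r>(ab-a-b+4)(a+1)b>2ab$.

\subsection{Counting maximal solution-free sets}
Our main interest is in the number $f_{\max}(n,\LL)$ of $\LL$-free subsets of $[n]$ that are maximal under inclusion. For $x+y=z$ the problem of estimating it was raised by Cameron and Erd\H{o}s~\cite{CE}, and Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST} showed that it has order $2^{n/4}$. Hancock and Treglown took up other equations in~\cite{HT1}. The main counting theorem of their second paper~\cite[Theorem~3]{HT2} is that
\begin{equation}\label{HT}
f_{\max}(n,\LL)\leq 2^{Crn/q+o(n)},\qquad C:=1-\frac{t}{p+q}\cdot\frac{p^2+(p-t)(q-t)}{p^2}.
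\end{equation}
We give an elementary proof of a slightly stronger bound.

\begin{thm}\label{main}
For every equation $\LL$ as above,
$$f_{\max}(n,\LL)\leq 2^{\frac{a}{a+1}\cdot\frac{rn}{q}+O(\sqrt n\log n)}.$$
\end{thm}

This implies \eqref{HT} in all cases, because
$$C=1-\frac{(a-1)(a+b)+1}{a^2(a+b)}=\frac{a}{a+1}+\frac{b-1}{a^2(a+1)(a+b)}.$$
Together with a lower bound from~\cite{HT1}, it also sharpens the error term in~\cite[Theorem~4]{HT2}.

\begin{cor}\label{tight}
If $\LL$ is $qx+qy=z$ with $q\geq 2$, then $f_{\max}(n,\LL)=2^{n/(2q)+O(\sqrt n\log n)}$.
\end{cor}

Two ideas in our proof come from~\cite{HT2}. First, a multiple $M$ of $t$ in an $\LL$-free set $A$ gives a large matching of pairs $\{x,y\}$ with $px+qy=rM$, none of which lies inside $A$. Second, maximality accounts for the large elements of $A$. The difficulty is that $A$ can meet a matched pair in three ways, whereas \eqref{HT} allows only two. Hancock and Treglown overcome this with the container and removal lemmas of Green~\cite{Green}, which he derived from his arithmetic regularity lemma. We know of no other earlier proof of \eqref{HT}.

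Our replacement is as follows. Take about $\sqrt n$ values of $M$ and superimpose their matchings. Mark an edge if its smaller end is the least neighbour in $A$ of its larger end. At most $n$ edges are marked, so one matching has only $O(\sqrt n)$ marked edges, and we can afford to list them. Once they are listed, each edge of that matching costs at most one bit when $A$ is read from left to right.

Recording a few elements of a set and then counting independent sets in the graph they define is Alon's approach to sum-free sets~\cite{Alon}; see also~\cite{Sam}. Hegarty~\cite{Heg2} applied it to several other equations. Those arguments rely on counting theorems for regular or nearly regular graphs, which the marking rule makes unnecessary here. Skipping forced decisions is familiar from the encodings of Kleitman and Winston~\cite{KW} and of Paturi, Pudl\'ak and Zane~\cite{PPZ}. Conditioning on the earlier neighbours of a vertex appears in an entropy argument of Kahn (see~\cite{MT}).

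Section~\ref{tools} contains the three lemmas we need. Theorem~\ref{size} is proved in Section~\ref{secsize}. Theorem~\ref{main}, Corollary~\ref{tight} and an extension to more variables are proved in Section~\ref{seccount}, which does not depend on Section~\ref{secsize}.

\section{Marked edges, maximality and matchings}\label{tools}

Graphs may have loops, and a vertex with a loop lies in no independent set. A \emph{matching} is a set of vertex-disjoint edges, possibly including loops.

\subsection{Marked edges}
Let $A$ be an independent set in a graph $G$ on $[n]$. We say that $A$ \emph{marks} the edge $xy$, where $x\leq y$, if $x$ is the least element of $A$ adjacent to $y$. A marked edge is determined by its larger end, so $A$ marks at most $n$ edges.

\begin{lemma}\label{mark}
Let $G$ be a graph on $[n]$, let $0\leq u\leq n$, and let $E$ be a matching in $G$ with all its vertices in $[u]$. Fix $R\subseteq E$. As $A$ ranges over the independent sets of $G$ whose set of marked edges in $E$ is $R$, the set $A\cap[u]$ takes at most $2^{u-|E|}$ values.
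\end{lemma}

\begin{proof}
For $v=1,\dots,\lfloor u\rfloor$ in turn, ask whether $v\in A$, but skip the question if its answer follows from $R$ and the part of $A$ already known. Consider an edge $xy\in E$ with $x\leq y$. On reaching $x$ we know $A\cap[x-1]$.
\begin{itemize}
\item If $y$ has a neighbour in $A\cap[x-1]$, then $y\notin A$, so $y$ is skipped.
\item Otherwise $x\in A$ if and only if $xy\in R$, so $x$ is skipped.
\end{itemize}
The edges of $E$ are disjoint, so at least $|E|$ questions are skipped. Thus $A\cap[u]$ is identified by at most $u-|E|$ yes/no questions.
\end{proof}

\subsection{Maximality}
The next lemma is a direct form of the unique extension step in the proof of~\cite[Theorem~3]{HT2}.

\begin{lemma}\label{det}
Let $M\geq n/2$ be real. A maximal $\LL$-free subset of $[n]$ is determined by its intersection with
$$D:=[rM/q]\cup\{z\in[n]: z>M,\ t\mid z\}.$$
\end{lemma}

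\begin{proof}
Every solution $(x,y,z)$ in $[n]$ has at most one coordinate outside $D$. Indeed, if $z\leq M$ then $x,y\leq rM/q$, and if $z>M$ then $z\in D$ and $\min\{x,y\}\leq rn/(2q)\leq rM/q$. So if two $\LL$-free sets $A,A'\subseteq[n]$ agree on $D$, any solution in $A\cup A'$ would lie wholly in $A$ or wholly in $A'$. Hence $A\cup A'$ is $\LL$-free. If both sets are maximal, then $A=A\cup A'=A'$.
\end{proof}

\subsection{Matchings}\label{secmatch}
Let $M\in[n]$ be a multiple of $t$, and put $m:=rM/t$ and $u:=rM/q=m/b$. As in~\cite{HT2}, we regard each solution in positive integers of $px+qy=rM$, that is, of
\begin{equation}\label{edge}
ax+by=m,
\end{equation}
as an edge $xy$. Both its ends are less than $u$, and $u\leq M$. We select a set $E_M$ of these edges.

If $b=1$, we take the solutions with $x\leq m/(a+1)$, following~\cite{HT2}.

If $b\geq2$, put $h(v):=(a+b)v-m$. When $h(v)\neq0$, the \emph{level} of $v$ is the largest $j$ such that $a^j\mid h(v)$. We take the solutions in which $y$ has odd level. (Parity of this kind is the usual device for two-variable equations such as $y=2x$.)

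\begin{lemma}\label{match}
The set $E_M$ is a matching, and $|E_M|\geq u/(a+1)-O(\log n)$.
\end{lemma}

\begin{proof}
In \eqref{edge} each of $x,y$ determines the other. If $b=1$, the chosen solutions have $x\leq m/(a+1)\leq y$, with equality on one side only if there is equality on both. So they give $\lfloor u/(a+1)\rfloor$ disjoint edges.

Let $b\geq2$. Equation \eqref{edge} says that $ah(x)=-bh(y)$. As $\gcd(a,b)=1$, in each chosen solution the level of $x$ is one less than that of $y$, and so is even. Hence the edges are disjoint.

Every integer $y\in(0,u)$ of odd level gives an edge, since $a\mid h(y)$ implies $a\mid m-by$. As $\gcd(a,a+b)=1$, the condition $a^j\mid h(y)$ defines one residue class modulo $a^j$. So at least $u(a^{-j}-a^{-j-1})-2$ integers in $(0,u)$ have level $j$. Summing over $j=1,3,\dots,2L-1$, where $L:=\lceil\log_2n\rceil$, gives
\[
|E_M|\geq \frac{u(1-a^{-2L})}{a+1}-2L\geq\frac{u}{a+1}-2L-1.\qedhere
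\]
\end{proof}

\section{Largest solution-free sets}\label{secsize}

\begin{proof}[Proof of Theorem~\ref{size}]
The lower bounds come from the two standard examples. The $n-\ell$ non-multiples of $t$ form an $\LL$-free set. So do the elements of $[n]$ exceeding $r\ell/(a+b)$, since a solution among them would have $t\mid z$ and $z>t\ell$.

For the upper bounds, let $A\subseteq[n]$ be $\LL$-free. If $A$ contains no multiple of $t$, then $|A|\leq n-\ell$. Otherwise let $M=tw$ be the largest one. Then $A$ misses $\ell-w$ multiples of $t$ above $M$, as well as a vertex of each edge of $E_M$. These vertices are less than $M$, so
$$n-|A|\geq \ell-w+|E_M|.$$

In (i) the right side equals $\lfloor \ell-w+rw/(a+1)\rfloor$. This is monotone in $w$, so it is at least the smaller of its values at $w=0$ and $w=\ell$, as required.

In (ii) we have $u=rw/b>2aw$, so $(0,u)$ contains $w$ disjoint blocks of $2a$ consecutive integers. Each block has two elements with $a\mid h(y)$ and at most one with $a^2\mid h(y)$, and hence has an element of level $1$. Thus $|E_M|\geq w$ and $|A|\leq n-\ell$.
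\end{proof}

\section{Counting maximal solution-free sets}\label{seccount}

\begin{mainagain}
For every equation $\LL$ as in the introduction,
$$f_{\max}(n,\LL)\leq 2^{\frac{a}{a+1}\cdot\frac{rn}{q}+O(\sqrt n\log n)}.$$
\end{mainagain}

\begin{proof}
Put $k:=\lceil\sqrt n\,\rceil$ and let $A$ be a maximal $\LL$-free subset of $[n]$.

Suppose first that $A$ has fewer than $k$ multiples of $t$ above $n/2$. By Lemma~\ref{det} with $M=n/2$, these multiples and $A\cap[rn/(2q)]$ determine $A$. So there are at most $(n+1)^k\,2^{rn/(2q)}$ such sets. This is within the bound, since $a/(a+1)\geq1/2$.

Otherwise let $Z$ consist of the $k$ largest multiples of $t$ in $A$; all of them exceed $n/2$. Let $G$ be the graph on $[n]$ with edge set $\bigcup_{z\in Z}E_z$. It depends only on $Z$, and $A$ is independent in it. The set $A$ marks at most $n$ edges of $G$. An edge $xy$ lies in at most two of the matchings $E_z$, because $rz$ must be $px+qy$ or $py+qx$. By the pigeonhole principle there is an $M\in Z$ for which the set $R$ of marked edges in $E_M$ has size at most $2n/k\leq 2k$.

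There are at most $n^k\cdot k\cdot(n+1)^{2k}=2^{O(\sqrt n\log n)}$ possible triples $(Z,M,R)$. Fix one, and put $u:=rM/q$. The multiples of $t$ in $A$ above $M$ are the elements of $Z$ above $M$, so by Lemma~\ref{det} the set $A$ is determined by $A\cap[u]$. By Lemma~\ref{mark} there are at most $2^{u-|E_M|}$ possibilities for $A\cap[u]$. Finally, by Lemma~\ref{match},
\[
u-|E_M|\leq\frac{a}{a+1}\,u+O(\log n)\leq\frac{a}{a+1}\cdot\frac{rn}{q}+O(\log n).\qedhere
\]
\end{proof}

The lower bound $2^{n/(2q)-O(1)}$ needed for Corollary~\ref{tight} is due to Hancock and Treglown~\cite{HT1}. We include a proof for completeness.

\begin{proof}[Proof of Corollary~\ref{tight}]
The upper bound is the case $a=r=1$ of Theorem~\ref{main}. For the lower bound, let $n\geq4q^2$ and let $J$ be the set of integers in $(n/(2q),\,n/q-1]$. For $X\subseteq J$ put
$$A_X:=\{1\}\cup X\cup\{q(x+1):x\in J\setminus X\}\subseteq[n].$$
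The numbers $q(x+1)$ here exceed $n/2$, so they lie outside $J$. Any solution in $A_X$ has $\min\{x,y\}\leq n/(2q)$, so up to symmetry it is $(x,1,q(x+1))$ with $x=1$ or $x\in J$. But $2q\notin A_X$, and for $x\in J$ exactly one of $x$ and $q(x+1)$ lies in $A_X$. So $A_X$ is $\LL$-free, and every $\LL$-free superset of $A_X$ meets $J$ in exactly $X$. Extending each $A_X$ to a maximal set gives $f_{\max}(n,\LL)\geq2^{|J|}\geq2^{n/(2q)-2}$.
\end{proof}

The proof of Theorem~\ref{main} also covers the equations in more variables treated in~\cite[Theorem~16]{HT2}.

\begin{thm}\label{many}
Let $\LL'$ be the equation $p_1x_1+\dots+p_sx_s=rz$, where $s\geq2$ and the positive integers $p_1\geq\dots\geq p_s\geq r$ have no common factor. Put $p:=p_1+\dots+p_{s-1}$, $q:=p_s$ and $t:=\gcd(p,q)$, and assume that $t$ divides every $p_i$. Then
$$f_{\max}(n,\LL')\leq 2^{\frac{p}{p+t}\cdot\frac{rn}{q}+O(\sqrt n\log n)}.$$
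\end{thm}

\begin{proof}
Again $\gcd(t,r)=1$, so $t\mid z$ in every solution. Let $M\geq n/2$ and consider a solution in $[n]$. If $z\leq M$ then no $x_i$ exceeds $rM/q$, and if $z>M$ then at most one does. So at most one coordinate lies outside $D$, and the proof of Lemma~\ref{det} applies to $\LL'$. Setting $x_1=\dots=x_{s-1}$ shows that an $\LL'$-free set has no solution to $px+qy=rz$. These are the only two properties of $A$ used in the proof of Theorem~\ref{main}.
\end{proof}

\section{Concluding remarks}
For $x+y=z$ the set $D$ in Lemma~\ref{det} contains all of $[n]$, so maximality plays no role. Our proof then shows that $[n]$ has at most $2^{n/2+O(\sqrt n\log n)}$ sum-free subsets, which recovers the estimate of Alon~\cite{Alon} and Calkin~\cite{Calkin}. By~\cite{BLST}, this example also shows that Theorem~\ref{main}, like \eqref{HT}, is not sharp for every equation. For the equations in Corollary~\ref{tight} the main term is sharp, and it is natural to ask whether $f_{\max}(n,\LL)=O(2^{n/(2q)})$.

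\begin{thebibliography}{99}

\bibitem{Alon} N. Alon, Independent sets in regular graphs and sum-free subsets of finite groups, \emph{Israel J. Math.} \textbf{73} (1991), 247--256.

\bibitem{BLST} J. Balogh, H. Liu, M. Sharifzadeh and A. Treglown, Sharp bound on the number of maximal sum-free subsets of integers, \emph{J. Eur. Math. Soc.} \textbf{20} (2018), 1885--1911.

\bibitem{Calkin} N. J. Calkin, On the number of sum-free sets, \emph{Bull. London Math. Soc.} \textbf{22} (1990), 141--144.

\bibitem{CE} P. J. Cameron and P. Erd\H{o}s, Notes on sum-free and related sets, \emph{Combin. Probab. Comput.} \textbf{8} (1999), 95--107.

\bibitem{Green} B. Green, A Szemer\'edi-type regularity lemma in abelian groups, with applications, \emph{Geom. Funct. Anal.} \textbf{15} (2005), 340--376.

\bibitem{HT1} R. Hancock and A. Treglown, On solution-free sets of integers, \emph{European J. Combin.} \textbf{66} (2017), 110--128.

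\bibitem{HT2} R. Hancock and A. Treglown, On solution-free sets of integers II, \emph{Acta Arith.} \textbf{180} (2017), 15--33. Statements are numbered as in arXiv:1611.08498.

\bibitem{Heg1} P. Hegarty, Extremal subsets of $\{1,\dots,n\}$ avoiding solutions to linear equations in three variables, \emph{Electron. J. Combin.} \textbf{14} (2007), R74.

\bibitem{Heg2} P. Hegarty, Independent sets in almost-regular graphs and the Cameron--Erd\H{o}s problem for non-invariant linear equations, arXiv:0905.0990.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} \textbf{41} (1982), 167--172.

\bibitem{MT} M. Madiman and P. Tetali, Information inequalities for joint distributions, with interpretations and applications, \emph{IEEE Trans. Inform. Theory} \textbf{56} (2010), 2699--2713.

\bibitem{PPZ} R. Paturi, P. Pudl\'ak and F. Zane, Satisfiability coding lemma, \emph{Chicago J. Theoret. Comput. Sci.} (1999), Article 11.

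\bibitem{Ruzsa} I. Z. Ruzsa, Solving a linear equation in a set of integers I, II, \emph{Acta Arith.} \textbf{65} (1993), 259--282, and \textbf{72} (1995), 385--397.

\bibitem{Sam} W. Samotij, Counting independent sets in graphs, \emph{European J. Combin.} \textbf{48} (2015), 5--18.

\end{thebibliography}

\end{document}
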